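\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Fermat equations of signature $(r,r,p)$ and Frey curves on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $x^r+y^r=dz^p$ for a fixed prime $r$ and large primes $p$, where $d\ge3$ has no prime factor congruent to $0$ or $1$ modulo $r$. When $r$ is large and $(r-1)/2$ or $(r-1)/4$ is prime, we prove for every odd $d$ that there is no primitive solution with $z$ prime to $2r$. For general $r$ we obtain the same conclusion under a condition on the orders modulo $r$ of the primes dividing $2d$, and in some cases we remove the restriction on $z$. No modular form is computed. We show that the elliptic curve produced by level lowering has its Legendre parameter on the unit circle. We eliminate it using Galois descent, an invariant of wild inertia at $2$, and linear forms in logarithms.
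\end{abstract}

\maketitle

\section{Introduction}

The modular method attaches a Frey curve to a solution of a generalized Fermat equation and shows that its mod $p$ representation comes from one of finitely many newforms. These forms must then be eliminated. For the equation
\begin{equation}\label{E:main}
x^r+y^r=dz^p,
\end{equation}
with $r\ge5$ prime, Billerey, Chen, Dieulefait and Freitas \cite{BCDF} carried this out for $d=3$ and $r=5,13$, leaving aside $p=7$ when $r=13$. They stress that computing the relevant Hilbert newforms soon becomes impossible as $r$ grows. For fixed $r$ and $p$ there are finitely many primitive solutions \cite{DG}, and the $abc$ conjecture predicts that there is none with $|z|>1$ once $p$ is large.

Most unconditional results covering many values of $r$ concern solutions for which $x+y$ is divisible by $2$ or by $r$. Freitas and Najman \cite{FN} exclude such solutions for a set of exponents $p$ of positive density. For $d=1$ and all large $p$, Mocanu \cite{Mo} treats even $z$ for many $r<150$, and the recent paper \cite{Leg} treats odd $z$ divisible by $r$ for $250$ values of $r$. Freitas \cite{F26} obtains a result without local conditions for each $r\ge11$. It applies to coefficients that are prime to $3$ and divisible by every prime in a finite set, which is defined in terms of the uncomputed newforms. General coefficients have been treated assuming the weak Frey--Mazur and Eichler--Shimura conjectures, by Kara, Mocanu and \"Ozman; see the account in \cite{F26}.

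This paper is mainly concerned with the remaining, generic, solutions: those for which $x+y$ is prime to $2r$.

\subsection{Our Diophantine results}

Throughout, $r\ge5$ is a prime and $d\ge3$ is an integer \emph{with no prime factor congruent to $0$ or $1$ modulo $r$}. By a \emph{solution} of \eqref{E:main} we mean a triple of integers $(a,b,c)$ satisfying it with $\gcd(a,b)=1$ and $c\neq0$. We say that the prime $p$ is \emph{large} if it exceeds an effective constant depending only on $r$ and $d$.

Write $f(q)$ for the multiplicative order modulo $r$ of a prime $q\ne r$, and put
\[
s=s(r,d)=\gcd\{f(q)\;:\;q\mid 2d,\ f(q)\text{ odd}\},
\]
with $s=\infty$ if this set is empty.

\begin{theorem}\label{T:odd}
There are an effective absolute constant $C_0$ and, for each $r$, an effectively computable finite set of primes $P(r)$ with the following property. Suppose that $d$ is odd, that $s\ge13$, and that at least one of the following holds:
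\begin{itemize}
\item[(i)] some prime factor of $d$ has even order modulo $r$;
\item[(ii)] some prime factor of $d$ lies outside $P(r)$;
\item[(iii)] $s>C_0\,r^{3/4}(\log r)^{1/2}$.
\end{itemize}
Then for large $p$ equation \eqref{E:main} has no solution with $\gcd(c,2r)=1$. If moreover $3\nmid d$ and $4\mid f(3)$, it has no solution with $c$ odd.
\end{theorem}

For suitable $r$ these hypotheses hold for all odd coefficients at once.

\begin{corollary}\label{C:safe}
Suppose that $(r-1)/2$ or $(r-1)/4$ is a prime exceeding an effective absolute constant. Then for every odd $d$ and large $p$, equation \eqref{E:main} has no solution with $\gcd(c,2r)=1$. If $(r-1)/4$ is prime and $3\nmid d$, it has no solution with $c$ odd.
\end{corollary}

When all the orders are even the proof is simpler, and no parity condition is needed.

\begin{theorem}\label{T:even}
Suppose that every prime factor of $2d$ has even order modulo $r$, and that $d\nmid16$. Then for large $p$ equation \eqref{E:main} has no solution with $r\nmid c$. If moreover $3\nmid d$ and $4\mid f(3)$, it has no solution at all.
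\end{theorem}

\begin{corollary}\label{C:fermat}
Suppose that $3\nmid d$ and $d\nmid16$. Then \eqref{E:main} has no solution for large $p$ if $r\in\{5,17,257,65537\}$, or if $r\equiv5\pmod{24}$ and $d$ is a product of primes that are not squares modulo $r$.
\end{corollary}

These results fall short of the full conjecture for \eqref{E:main}. Theorem~\ref{T:odd} keeps a local condition on $c$, and it does not cover even $d$ or $s<13$. The primes $r$ in Corollary~\ref{C:safe} are expected, but not known, to be infinite in number. On the other hand, for each fixed $d$ the condition $s\ge13$ holds for a set of primes $r$ of density one (Remark~\ref{R:density}).

\section{Overview of the method}\label{S:overview}

\noindent{\bf Notation.} Let $\zeta$ be a primitive $r$-th root of unity, $L=\Q(\zeta)$, and $K$ the maximal real subfield of $L$. A bar denotes complex conjugation. We put $\delta=\zeta-\zeta^{-1}$, so that $L=K(\delta)$ and $\delta^2$ generates the prime $\fr$ of $K$ above $r$. The primes of $K$ above $q\neq r$ are inert in $L$ if $f(q)$ is even, and split if $f(q)$ is odd. We write $h$ for the absolute logarithmic height.

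Let $\mathcal E_\lambda$ be the Legendre curve $Y^2=X(X-1)(X-\lambda)$, with invariant
\[
j(\lambda)=2^8\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.
\]
For a valuation $v$ put $m=\max\{|v(\lambda)|,v(1-\lambda)\}$. Then
\begin{equation}\label{E:j}
v(j(\lambda))\ge 8v(2)-2m,\qquad\text{with equality if }m>0.
\end{equation}

Following Freitas and Siksek \cite{FS56}, we pass from a solution to an elliptic curve $E_0$ of bounded conductor, whose Legendre parameter $\lambda_0$ solves an $S$-unit equation. That equation cannot be solved for all $r$ and $d$. We proceed instead in three steps.

\begin{itemize}
\item[]{\bf Step 1: The unit circle.} We use a Frey curve over $K$ whose $2$-division field is $L$, and show that $\lambda_0\bar\lambda_0=1$. By Kronecker's theorem, $\lambda_0$ is then determined by its valuations up to a root of unity. This proves Theorem~\ref{T:even}.
\item[]{\bf Step 2: Descent.} In general $\lambda_0=\xi\beta$, where $\xi^r=1$ and $\beta$ lies in the subfield of $L$ of index $s$. The action of inertia at $2$ shows that $\xi\ne1$.
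\item[]{\bf Step 3: Contradiction.} If $\xi\neq1$, the numerator of $1-\lambda_0$ is bounded independently of $d$. This leaves finitely many $\lambda_0$, and none if $s$ is large.
\end{itemize}

We use the following known results.

\begin{itemize}
\item[(A)] An elliptic curve over a real abelian field in which $3$ is unramified is modular if it is semistable at the primes above $3$ \cite[Theorem 6.3]{F}.
\item[(B)] If $p$ exceeds an effective constant depending on $K$, then $\rhobar_{E,p}$ is irreducible for every $E/K$ semistable above $p$ \cite[Theorem 2]{FSirr}.
\item[(C)] Let $p\ge5$ be unramified in $K$. Let $E/K$ be modular and semistable above $p$, with $\rhobar_{E,p}$ irreducible and $p\mid v_\fq(\Delta_{\min})$ for all $\fq\mid p$. Then $\rhobar_{E,p}$ arises from a Hilbert newform of parallel weight $2$. Its level is the conductor of $E$ divided by the multiplicative primes $\fq$ with $p\mid v_\fq(\Delta_{\min})$ (Fujiwara, Jarvis, Rajaei; see \cite[Theorem 7]{FS56}).
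\item[(D)] Suppose that this newform has rational eigenvalues. Suppose also that $E$ is potentially multiplicative at a prime $\fq\nmid p$ with $p\mid\#\rhobar_{E,p}(I_\fq)$ and $p\nmid\Norm(\fq)\pm1$. Then the newform corresponds to an elliptic curve over $K$ \cite[Corollary 2.2]{FS56}.
\item[(E)] Given a number field, a finite set of places $S$ and nonzero $\alpha_1,\alpha_2$, the equation $\alpha_1u_1+\alpha_2u_2=1$ has finitely many solutions in $S$-units, and they can be effectively determined \cite[Chapter 4]{EG}.
\item[(F)] Let $\alpha\in\mathbb C^\times$ lie in a number field of degree $n$, and let $k\ge1$ with $\alpha^k\ne1$. Then
\[
\log|\alpha^k-1|\ge-Cn^2(1+\log n)(1+\log k)\max\{nh(\alpha),|\log\alpha|,1\},
\]
with $C$ absolute and effective (Matveev; see \cite[Theorem 9.4]{BMS}).
\end{itemize}

\section{An image of inertia argument at $2$}

Comparing inertial fields is version 2 of the image of inertia argument in \cite[Section~3]{BCDF}, where it is carried out by machine for individual curves. We need a version that works over all unramified extensions of $\Q_2$ at once.

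Let $M$ be the completed maximal unramified extension of $\Q_2$, with ring of integers $\mathcal O$ and valuation normalized by $v(2)=1$. Let $\lambda\in\mathcal O$ with $\lambda\not\equiv0,1\pmod2$. Write
\[
\lambda\equiv\tau^2(1+2x)\pmod4,\qquad u=\tau+\tau^{-1}.
\]
The residues of $\tau$, $x$ and $u$ are determined by $\lambda$, and $u$ is a unit. Define
\[
\iota(\lambda)=\frac{(u+x^2)^3}{u^4}\bmod 2\ \in\overline{\F}_2 .
\]

\begin{proposition}\label{P:inertia}
Let $p$ be an odd prime, and let $N/M$ be the extension cut out by the projectivization of $\rhobar_{\mathcal E_\lambda,p}$. Then $[N:M]\in\{3,4,12\}$, and $\iota(\lambda)$ is determined by the field $N$.
\end{proposition}

\begin{proof}
By \eqref{E:j} the curve has potentially good reduction. Hence inertia acts through a group of automorphisms of the reduced curve, and such automorphisms act faithfully on the $p$-torsion for each odd $p$ \cite[Section 2]{ST}. Since the determinant is trivial, the only scalars are $\pm1$. Thus $N$ is independent of $p$. Taking $p=3$, we see that $N$ is the splitting field of the $3$-division polynomial $\psi$, and that $\Gal(N/M)\subset A_4$.

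After translating $X$ by $\tau$, the curve becomes $Y^2=X^3+BX^2+2AX+D$, where
\[
B\equiv\tau(1+u),\qquad A\equiv\tau^2(x+u),\qquad D\equiv\tau^3u\pmod 2 .
\]
Put $C=BD-A^2$. Then $C\equiv\tau^4(u+x^2)\pmod2$, so $\iota(\lambda)$ is the residue of $C^3/D^4$. Moreover
\[
\psi=3X^4+4BX^3+12AX^2+12DX+4C .
\]
If $2\mid C$, the Newton polygon shows that $\psi$ is the product of a linear factor and an irreducible cubic. Then $[N:M]=3$ and $\iota(\lambda)=0$.

Suppose now that $C$ is a unit. The roots $X_1,\dots,X_4$ of $\psi$ have valuation $1/2$. Choose $\gamma\in\mathcal O$ with $\gamma^2\equiv C\pmod2$, and put $\Pi_i=X_i^2/2-\gamma$. From $\psi(X_i)=0$ we get
\[
\Pi_i^2\equiv DX_i\pmod 2 .
\]
So $v(\Pi_i)=1/4$, and $F=M(X_1)$ is totally ramified of degree $4$ with uniformizer $\Pi_1$. In particular $\Gal(N/M)$ is $A_4$ or the Klein group. In either case $N$ determines $F$ up to conjugacy.

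Write $\alpha\sim\alpha'$ if $v(\alpha/\alpha'-1)>0$. Consider
\[
\theta=\Pi_1^{-3}\prod_{i=2}^4(\Pi_1-\Pi_i).
\]
Any other uniformizer of $F$ has the form $g(\Pi_1)$, with $g\in\mathcal O[T]$, $2\mid g(0)$ and $g'(0)$ a unit. Using it multiplies $\Pi_1$ and each $\Pi_1-\Pi_i$ by a factor $\sim g'(0)$. Hence, up to $\sim$, the element $\theta$ depends only on $F$.

We have $\prod_{i\ge2}(X_1-X_i)=\psi'(X_1)/3\sim4D$. Each of the three factors has valuation at least $1/2$, hence at most $1$. Since $v(2X_i)=3/2$, it follows that $X_1+X_i\sim X_1-X_i$. Therefore
\[
\prod_{i=2}^4(\Pi_1-\Pi_i)\sim\frac{(4D)^2}{8}=2D^2,\qquad \Pi_1^{24}\sim D^{12}X_1^{12}\sim D^{12}(4C)^3 .
\]
Thus $4/\theta^8\sim C^3/D^4$, and $\iota(\lambda)$ is the residue of $4/\theta^8$. This residue does not change if $F$ is replaced by a conjugate.
\end{proof}

\section{The modular method over $K$}

\subsection{The Frey curve}

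Let $(a,b,c)$ be a solution of \eqref{E:main}. Put $w=\zeta a+\zeta^{-1}b$ and $\omega=\delta w$, and consider the curve over $K$ given by
\[
E:\ Y^2=X(X-\omega)(X-\bar\omega)=X\bigl(X^2-\delta^2(a-b)X-\delta^2w\bar w\bigr).
\]
It is the analogue of the curve attached to $x^3+y^3=z^p$ in \cite{DG}. We have $\omega-\bar\omega=\delta(\zeta+\zeta^{-1})(a+b)$, where $\zeta+\zeta^{-1}$ is a unit, and
\[
\Delta(E)=2^4\delta^6(\zeta+\zeta^{-1})^2(a+b)^2(w\bar w)^2,\qquad c_4(E)=2^4(\omega^2-\omega\bar\omega+\bar\omega^2).
\]
Over $L$ the curve $E$ is a quadratic twist of $\mathcal E_\lambda$, where
\[
\lambda=-w/\bar w,\qquad 1-\lambda=(\zeta+\zeta^{-1})(a+b)/\bar w .
\]

Recall that the factors $a+\zeta^ib$ of $a^r+b^r$ are pairwise coprime outside $r$. Every prime $q\ne r$ dividing $(a^r+b^r)/(a+b)$ is congruent to $1$ modulo $r$. It follows that $v_q(a+b)=v_q(dc^p)$ for all $q\mid2d$. Also $r\mid a+b$ if and only if $r\mid c$.

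Let $\Sigma$ consist of the odd primes dividing $d$, together with $2$ if $32\mid d$. This set is nonempty when $d\nmid16$.

\begin{lemma}\label{L:frey}
For large $p$ the following hold.
\begin{enumerate}
\item The curve $E$ is semistable at each $\fq\nmid2r$, and $p\mid v_\fq(\Delta_{\min})$ if $\fq\nmid2rd$.
\item If $\fq$ lies above $\Sigma$, then $E$ is potentially multiplicative at $\fq$ and $p\mid\#\rhobar_{E,p}(I_\fq)$.
\item If $r\nmid c$, then $\#\rhobar_{E,p}(I_\fr)=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fq\nmid2r$ lie above $q$ and divide $\Delta(E)$. By coprimality, $c_4(E)$ is a unit at $\fq$ and $v_\fq(\Delta(E))=2v_q(dc^p)$. This proves (1), and also (2) for odd primes by the theory of the Tate curve. If $32\mid d$ and $\fq\mid2$, then \eqref{E:j} gives $v_\fq(j(E))=8-2v_2(dc^p)$. This is negative and prime to $p$, so (2) holds again.

If $r\nmid c$, then $\lambda$ and $1-\lambda$ are units above $r$. So $E$ has potentially good reduction at $\fr$, with $v_\fr(\Delta(E))=3$. As $r\ge5$, inertia has order $12/\gcd(12,3)=4$.
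\end{proof}

\subsection{The parameter after level lowering}

We shall use the following elementary remark. A curve $Y^2=X(X^2+AX+B)$ over a finite field of odd characteristic has $2$ modulo $4$ points if both $B$ and $A^2-4B$ are non-squares. Indeed, $(0,0)$ is then the only rational point of order $2$, and its halves satisfy $X^2=B$.

\begin{proposition}\label{P:circle}
Suppose that $d\nmid16$ and that $p$ is large. Suppose also that either $r\nmid c$, or $3\nmid d$ and $4\mid f(3)$. Then there is an elliptic curve $E_0/K$ with good reduction outside $2rd$ such that:
\begin{enumerate}
\item $\rhobar_{E,p}\cong\rhobar_{E_0,p}$;
\item over $L$, the curve $E_0$ is a quadratic twist of $\mathcal E_{\lambda_0}$, where $\lambda_0\in L\setminus\{1\}$ and $\lambda_0\bar\lambda_0=1$;
\item $j(\lambda_0)$ has negative valuation at every prime above $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
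By Lemma~\ref{L:frey} and (A)--(C), the representation $\rhobar_{E,p}$ arises from a newform $g$. This form lies in a finite set depending only on $r$ and $d$, and its level is supported on $2rd$. For $\fq\nmid2rdp$ we have, modulo a prime above $p$,
\begin{equation}\label{E:cong}
a_\fq(g)\equiv a_\fq(E)\qquad\text{or}\qquad a_\fq(g)\equiv\pm(\Norm(\fq)+1),
\end{equation}
according as $E$ has good or multiplicative reduction at $\fq$. Fix $\fq$. The two sides then range over a finite set, so for large $p$ the congruence is an equality. If $g$ had an irrational eigenvalue, this would bound $p$. Hence $g$ is rational, and (D) gives a curve $E_0$ satisfying (1), in one of finitely many isogeny classes.

By the Hasse bound, the second alternative in \eqref{E:cong} cannot be an equality. Thus, for any fixed $\fq\nmid2rd$ and $p$ large enough, $E$ has good reduction at $\fq$ and
\begin{equation}\label{E:equal}
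\#E(\F_\fq)=\#E_0(\F_\fq).
\end{equation}

The left side of \eqref{E:equal} is even, and is divisible by $4$ when $\fq$ splits in $L$. If one of our isogeny classes fails these conditions at some $\fq\nmid2rd$, that prime eliminates the class for large $p$. Such a prime can be found effectively, by the Chebotarev theorem for $L(E_0[4])/K$. So we may assume that $E_0$ satisfies both conditions at all $\fq\nmid2rd$.

The first condition shows that the image of $\rhobar_{E_0,2}$ has no element of order $3$. Hence $E_0$ has a model $Y^2=X(X^2+AX+B)$ over $K$. By the second condition and the remark above, the quadratic characters of $\Gal(\overline\Q/L)$ attached to $B$ and $A^2-4B$ never both take the value $-1$. A group is not the union of two proper subgroups, so one of these characters is trivial. The isogeny with kernel generated by $(0,0)$ exchanges them. We may therefore assume that $A^2-4B$ is a square in $L$.

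We claim that it is not a square in $K$. Suppose that it is, so that $E_0$ is a quadratic twist of a Legendre curve over $K$. By \eqref{E:j}, some quadratic twist of $E_0$ is then semistable at $\fr$, and $\#\rhobar_{E_0,p}(I_\fr)$ divides $2p$. If $r\nmid c$, this contradicts Lemma~\ref{L:frey}(3).

Otherwise $3\nmid d$ and $4\mid f(3)$. Apply \eqref{E:equal} to a prime $\fq\mid3$. Since $E$ has good reduction there, $3\nmid a+b$. So $ab\equiv0$ or $a\equiv b\pmod3$, and $w\bar w$ is congruent to $1$ or to $(\zeta+\zeta^{-1})^2$. Now $\delta^2$ is a non-square in $\F_\fq$, because $\fq$ is inert in $L$. Also $-1$ is a square, because $[\F_\fq:\F_3]=f(3)/2$ is even. Thus both $\omega\bar\omega=-\delta^2w\bar w$ and $(\omega-\bar\omega)^2$ are non-squares, and $\#E(\F_\fq)\equiv2\pmod4$. This is impossible if $E_0$ has full $2$-torsion over $K$, and the claim follows.

The roots of $X^2+AX+B$ are therefore conjugate elements $\omega_0\neq\bar\omega_0$ of $L$, and (2) holds with $\lambda_0=\omega_0/\bar\omega_0$. Finally, (3) follows from Lemma~\ref{L:frey}(2), since inertia has order dividing $24$ at a prime of potentially good reduction not above $p$.
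\end{proof}

\begin{lemma}\label{L:support}
If $v_\fQ(\lambda_0)\ne0$ for a prime $\fQ$ of $L$, then $\fQ$ lies above a prime $q\mid2d$ with $f(q)$ odd.
\end{lemma}

\begin{proof}
Since $E_0$ has good reduction outside $2rd$, formula \eqref{E:j} gives $\fQ\mid2rd$. From $\lambda_0\bar\lambda_0=1$ we get $\fQ\ne\bar\fQ$. This excludes $r$ and the primes of even order.
\end{proof}

\subsection{Proof of Theorem~\ref{T:even} and Corollary~\ref{C:fermat}}

Suppose there is a solution of the kind to be excluded, and apply Proposition~\ref{P:circle}. By Lemma~\ref{L:support}, $\lambda_0$ is a unit. All its conjugates have absolute value $1$, so it is a root of unity, say $\lambda_0=\pm\zeta^i$. Then $1-\lambda_0$ divides $2r$. By \eqref{E:j}, $j(\lambda_0)$ is integral outside $r$. This contradicts Proposition~\ref{P:circle}(3) and proves the theorem.

If $r$ is a Fermat prime, every prime not congruent to $0$ or $1$ has even order, and $3$ is a primitive root. If $r\equiv5\pmod{24}$, then $2$ and $3$ are non-squares modulo $r$, and every non-square has order divisible by $4$. The corollary follows.\qed

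\section{Coefficients with prime factors of odd order}

In this section $d$ and $c$ are odd, $13\le s<\infty$, and the hypotheses of Proposition~\ref{P:circle} hold. Thus $a+b$ is odd. Let $H$ be the subgroup of order $s$ of the cyclic group $\Gal(L/\Q)$. Since $s$ is odd, $H$ does not contain complex conjugation. By the definition of $s$, the group $H$ fixes every prime of $L$ above a prime $q\mid2d$ of odd order.

\subsection{Descent}

\begin{lemma}\label{L:descent}
We have $\lambda_0=\xi\beta$, where $\xi$ is a primitive $r$-th root of unity, $\beta\in L^H$ and $\beta\bar\beta=1$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate $H$. By Lemma~\ref{L:support}, $\sigma(\lambda_0)/\lambda_0$ is a unit with all conjugates of absolute value $1$. Hence it equals $\pm\zeta^i$. Its norm to $L^H$ is $1$ and $s$ is odd, so the sign is $+$. The map $\xi\mapsto\sigma(\xi)/\xi$ permutes the $r$-th roots of unity. So there is an $r$-th root of unity $\xi$ such that $\beta=\lambda_0/\xi$ is fixed by $\sigma$.

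Suppose that $\xi=1$. Then $\lambda_0$ is fixed by $H$. Over $L$, the curves $\mathcal E_\lambda$ and $\mathcal E_{\lambda_0}$ have isomorphic projective mod $p$ representations. Conjugating, we find that the projective mod $p$ representations of the curves $\mathcal E_{\nu(\lambda)}$, for $\nu\in H$, all cut out the same extension of $L$. Fix an embedding of $L$ into the field $M$ of Section~3.

Exchanging $a$ and $b$ replaces $\lambda$ by $1/\lambda$, so we may assume that $b$ is even. Let $e\in\{0,1\}$ be the residue of $b/2$ modulo $2$. Then
\[
\lambda=-\zeta^2\,\frac{a+\zeta^{-2}b}{a+\zeta^2b}\equiv\zeta^2\Bigl(1+2\bigl(1+e(\zeta+\zeta^{-1})^2\bigr)\Bigr)\pmod4 .
\]
Writing $u_\nu$ for the residue of $\nu(\zeta+\zeta^{-1})$, we obtain
\[
\iota(\nu(\lambda))=\frac{(1+u_\nu+eu_\nu^4)^3}{u_\nu^4}.
\]
By Proposition~\ref{P:inertia}, this value $\iota$ is independent of $\nu\in H$. The numbers $\nu(\zeta+\zeta^{-1})$ are distinct, and their differences divide a power of $r$. Hence the $u_\nu$ are $s$ distinct roots of
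\[
(1+U+eU^4)^3-\iota U^4 .
\]
This polynomial has constant term $1$ and degree at most $12$, contradicting $s\ge13$.
\end{proof}

Let $\mathfrak n$ be the numerator of the fractional ideal $(1-\lambda_0)$, and put $n=[L^H:\Q]=(r-1)/s$.

\begin{lemma}\label{L:numerator}
\begin{enumerate}
\item Every prime $q\mid d$ has odd order modulo $r$, and $v_\fQ(\beta)\ne0$ for every prime $\fQ\mid q$ of $L$. In particular $h(\beta)\ge\frac12\log3$.
\item The ideal $\mathfrak n$ is supported above $2r$, and $\Norm(\mathfrak n)\le16^nr$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first observe the following.
\begin{itemize}
\item[$(*)$] If $\fQ\nmid r$ and $1\ne\nu\in H$, then $\fQ$ and $\nu^{-1}\fQ$ cannot both divide $\mathfrak n$.
\end{itemize}
Otherwise $\xi\beta\equiv1\equiv\nu(\xi)\beta\pmod\fQ$, whereas $\xi-\nu(\xi)$ divides $r$.

Let $q\mid d$. By Proposition~\ref{P:circle}(3) and \eqref{E:j}, each $\fQ\mid q$ either divides $\mathfrak n$ or satisfies $v_\fQ(\beta)\neq0$. If $f(q)$ were even, Lemma~\ref{L:support} would force every $\fQ\mid q$ to divide $\mathfrak n$, contrary to $(*)$. So $f(q)$ is odd and $H$ fixes each $\fQ\mid q$. By $(*)$ none of these primes divides $\mathfrak n$, so all are zeros or poles of $\beta$. Complex conjugation exchanges zeros and poles. Hence half of them are poles, and $h(\beta)\ge\frac12\log q$. This proves (1).

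By \eqref{E:j}, no prime outside $2rd$ divides $\mathfrak n$. So $\mathfrak n$ is supported above $2r$. At a prime above $2$, the projective image of inertia has order $3$, $4$ or $12$ by Proposition~\ref{P:inertia}. For a potentially multiplicative curve this order is $1$ or $p$. Hence $j(\lambda_0)$ is integral above $2$, and \eqref{E:j} gives $v_\fQ(\mathfrak n)\le4$ there. By $(*)$, a prime above $2$ dividing $\mathfrak n$ has an $H$-orbit of size $s$, and no other member of that orbit divides $\mathfrak n$. The primes above $2$ therefore contribute at most $16^{(r-1)/s}$ to $\Norm(\mathfrak n)$.

Finally, $\beta\bar\beta=1$ shows that $\beta\equiv\pm1$ modulo the prime of $L^H$ above $r$, that is, modulo $(1-\zeta)^s$. Since $\xi\ne1$, the element $1-\xi\beta$ is divisible by $1-\zeta$ at most once. This proves (2).
\end{proof}

\subsection{Bounding the parameter}

\begin{lemma}\label{L:finite}
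The element $\beta$ lies in an effectively computable finite set depending only on $r$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be distinct $H$-conjugates of $\xi$, and put $y_i=1-\xi_i\beta$. The $y_i$ are conjugates of $1-\lambda_0$, so their numerators are supported above $2r$. Each has the same denominator as $\beta$. Hence $y_1/y_3$ and $y_2/y_3$ are units outside $2r$. Moreover
\[
(\xi_2-\xi_3)y_1+(\xi_3-\xi_1)y_2+(\xi_1-\xi_2)y_3=0 .
\]
There are finitely many choices for the $\xi_i$. For each of them, (E) leaves finitely many values of $y_1/y_3$, and this quotient determines $\beta$.
\end{proof}

The next estimate is in the spirit of the work of Schinzel and Stewart on primitive divisors \cite{Sch,St}.

\begin{lemma}\label{L:baker}
We have $s\le C_0\,r^{3/4}(\log r)^{1/2}$ for an effective absolute constant $C_0$.
\end{lemma}

\begin{proof}
All conjugates of $\beta$ have absolute value $1$. So the denominator of $1-\lambda_0$ has norm $e^{(r-1)h(\beta)}$, and Lemma~\ref{L:numerator}(2) gives
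\[
\log|\Norm_{L/\Q}(1-\lambda_0)|\le n\log16+\log r-(r-1)h(\beta).
\]
Divide the complex embeddings of $L$ into their $n$ orbits under $H$. For a suitable embedding, the numbers $z_\nu=\nu(\xi)\beta$ satisfy
\begin{equation}\label{E:upper}
\sum_{\nu\in H}\log|1-z_\nu|\le-s\,h(\beta)+\log(16r).
\end{equation}

We now bound this sum from below. Put $\varrho=1-1/r$. For $r\nmid k$, the standard estimate for Gauss periods gives $|\sum_\nu z_\nu^k|\le\sqrt r$. For $r\mid k$ we use the trivial bound $s$. Then
\[
\sum_{\nu\in H}\log|1-\varrho z_\nu|=-\operatorname{Re}\sum_{k\ge1}\frac{\varrho^k}{k}\sum_{\nu\in H}z_\nu^k\ge-\sqrt r\log r-1 .
\]
Label the $z_\nu$ as $z_0,\dots,z_{s-1}$ in order of increasing distance from $1$. They are distinct vertices of a regular $r$-gon on the unit circle, so $|1-z_i|\ge2i/r$. Also $|1-\varrho z_i|\le|1-z_i|+1/r$. Hence
\[
\log|1-z_i|\ge\log|1-\varrho z_i|-\frac1{2i}\qquad(i\ge1).
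\]
Since $|1-\varrho z_0|\le2$, we obtain
\begin{equation}\label{E:lower}
\sum_{\nu\in H}\log|1-z_\nu|\ge\log|1-z_0|-O(\sqrt r\log r).
\end{equation}

Finally, $r|1-z_0|\ge|z_0^r-1|=|\beta^r-1|$. As $h(\beta)\ge\frac12\log3$, the number $\beta$ is not a root of unity, and (F) yields
\[
-\log|1-z_0|\ll n^3(\log r)^2h(\beta).
\]
Combine this with \eqref{E:upper} and \eqref{E:lower}, and divide by $h(\beta)$. We get
\[
s\ll (r/s)^3(\log r)^2+\sqrt r\log r .
\]
All implied constants are absolute and effective, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:odd} and Corollary~\ref{C:safe}}

If $s=\infty$, the result is contained in Theorem~\ref{T:even}. Suppose that $s$ is finite. Let $P(r)$ be the set of rational primes lying below a pole of some element of the finite set in Lemma~\ref{L:finite}. Assume that there is a solution of the kind to be excluded, with $p$ large. The results of this section then apply.

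By Lemma~\ref{L:numerator}(1), every prime factor of $d$ has odd order and lies below a pole of $\beta$. So (i) and (ii) both fail. By Lemma~\ref{L:baker}, (iii) fails as well. This contradiction proves the theorem.

For the corollary, write $r=2\ell+1$ or $r=4\ell+1$ with $\ell$ an odd prime. No prime dividing $2d$ has order $1$, so $s\in\{\ell,\infty\}$. Thus $s\ge13$ and (iii) holds once $\ell$ is large enough. If $r=4\ell+1$ with $\ell>3$, then $r\equiv5\pmod{12}$. So $3$ is a non-square modulo $r$, and $4\mid f(3)$.\qed

\begin{remark}\label{R:density}
Fix $d$, and let $k$ be the number of primes dividing $2d$. For a prime $\ell\ge13$, consider the primes $r\equiv1\pmod\ell$ modulo which no prime factor of $2d$ is an $\ell$-th power. For such $r$ we have $\ell\mid f(q)$ for all $q\mid2d$, so $s(r,d)\ge13$. By Kummer theory and the Chebotarev theorem, these $r$ have density $(1-1/\ell)^k/(\ell-1)$, and the conditions for different $\ell$ are independent. The sum of the densities diverges. Hence $s(r,d)\ge13$ for a set of primes $r$ of density one.
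\end{remark}

\end{document}
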